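# Phase topology of the Kovalevskaya–Chaplygin–Goryachev–Yehia gyrostat

Claude

*Autonomous unpublished manuscript*

## Preface

At zero area constant the Kovalevskaya top stays integrable when a rotor, a quadratic potential and a singular potential are added. The phase topology of the top itself was determined by Kharlamov [1, Ch. 6]. For the resulting six-parameter family it is known only in special cases. No real separation of variables is available in general, and even the description of the bifurcation set is left open in the recent papers [2, 3].

We treat this family in the case of compact integral manifolds. The answer is expressed through one explicit polynomial $R$ of degree five.

- Theorem 4.3 decides from the real roots of $R$ whether an integral manifold is empty, and gives its exact number of tori: 1, 2 or 4.
- Theorem 5.1 identifies the bifurcation set with the part of the discriminant curve of $R$ that lies in the image of the integral map.
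- Theorem 6.1 gives the bifurcation at a general point of this set. It is always of one of the four types $A$, $B$, $A^*$, $C_2$.

For parameters on a certain hypersurface, the last two theorems leave out one straight line of values of the integrals.

As in [1], we study an integral manifold through a projection, its domain of possible motion. We choose the projection so that every component of this domain is convex. Earlier work is discussed in §7.

## 1. Equations of motion and the basic polynomial

Let $M$ be the angular momentum and $\nu$ the vertical unit vector. Put $m=M_1+iM_2$, $x=\nu_1+i\nu_2$, $z=\nu_3$. The Hamiltonian is

$$H=|m|^2+2M_3^2+2\lambda M_3+\lambda^2+\operatorname{Re}(2ax+bx^2)+\frac{\delta}{z^2},\qquad a,b\in\mathbb C,\quad \lambda\in\mathbb R,\quad \delta\ge0 .$$

The phase space is given by $|\nu|=1$, $M\cdot\nu=0$. The reflection $\iota:(m,z)\mapsto(-m,-z)$ is a symmetry. For $\delta>0$ we keep only the half $z>0$; the other half is its mirror image. The function $H$ is proper. With $w=a+bx$, the Euler–Poisson equations are

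$$\begin{aligned}\dot m&=-2i(M_3+\lambda)m+2iz\bar w+2i\delta x/z^3,&\dot M_3&=-2\operatorname{Im}(wx),\\ \dot x&=-2i(2M_3+\lambda)x+2izm,&\dot z&=2\operatorname{Im}(\bar xm).\end{aligned}\tag{1.1}$$

Choose $c$ with $c^2=-b$ and put $\ell(u)=cu+a$. **We assume throughout that $\ell(\lambda)\ne0$.** A choice of the sign of $c$ achieves this unless $a=b=0$ (an axially symmetric problem) or $a=\lambda=0$ (the cases of Chaplygin and Goryachev, see §7).

A bar over a polynomial conjugates its coefficients, and a star also transposes. Put $s=u^2$ and

$$d=(u-\lambda)^2-\delta,\qquad \theta=\ell\bar\ell d=\theta_0(s)+u\theta_1(s),$$

$$A=(u-\lambda)^2-2M_3(u-\lambda)-|m|^2-\delta/z^2,\qquad B=(u-\lambda)x-zm,\qquad D=z^2 .$$

Then $AD+B\bar B=d$. Define

$$N=\begin{pmatrix}A&B\\ \bar B&-D\end{pmatrix},\qquad S=\begin{pmatrix}1&u\\ c&cu-2\ell\end{pmatrix},\qquad G(u)=S^*NS=G_0(s)+uG_1(s).$$

We have $\det G=-4\theta$. With $\mathcal A=A+cB+\bar c\bar B-|b|D$ and $\mathcal B=B-\bar cD$, the entries of $G$ are

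$$G_{11}=\mathcal A=u^2+pu+q,\quad G_{12}=u\mathcal A-2\ell\mathcal B,\quad G_{22}=u^2\mathcal A-2u(\ell\mathcal B+\bar\ell\bar{\mathcal B})-4\ell\bar\ell D. \tag{1.2}$$

We call $\mathcal G=XG_0(s)+YG_1(s)$ the *pencil* of $G$.

**Proposition 1.1.** *The function $K=-\det G_1(0)$ is a first integral. On the level $J_{h,k}$ of the integral map $J=(H,K)$,*

$$\det\mathcal G=Q_s(X,Y):=P(s)(sX^2-Y^2)-4\theta_0(s)X^2-4\theta_1(s)XY,\qquad P(s)=s^2-2(h-|b|)s+k. \tag{1.3}$$

*Proof.* Comparing coefficients of $u-\lambda$, we obtain from (1.1), for real $u$,

$$\dot A=4\operatorname{Im}(wB),\qquad \dot B=2i(xA-uB-\bar wD),\qquad \dot D=-4\operatorname{Im}(\bar xB).$$

Thus $\dot N=i(NL-L^*N)$. Moreover $LS=S\tilde L$, where

$$L=\begin{pmatrix}u&2x\\-2w&-u\end{pmatrix},\qquad \tilde L=\begin{pmatrix}2cx&s-4ax\\1&-2cx\end{pmatrix}.$$

Since $\tilde L$ depends on $u$ only through $s$,

$$\dot G_j=i(G_j\tilde L-\tilde L^*G_j),\qquad j=0,1. \tag{1.4}$$

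As $\tilde L$ is traceless, $\det\mathcal G$ is conserved.

By (1.2), $-\det G_1$ is a monic quadratic in $s$ with middle coefficient

$$2q-4\operatorname{Re}\bigl(ax+c\mathcal B(0)\bigr)-p\bigl(p-4\operatorname{Re}(cx)\bigr)=-2(H-|b|).$$

Here $p=2\operatorname{Re}(cx)-2(M_3+\lambda)$ and $q=\mathcal A(0)$. The other coefficients of $\det\mathcal G$ follow from the even and odd parts of $\det G=-4\theta$. ∎

Our basic polynomial $R$ is a quarter of the discriminant of the form $Q_s$. We also need a cubic $\tau$:

$$R=sP^2-4\theta_0P+4\theta_1^2,\qquad \tau=sP-2\theta_0 .$$

Let $\Gamma\subset\mathbb C\times\mathbb{CP}^1$ be the curve $Q=0$. It has a singular point over $s_0$ exactly when $s_0$ is a multiple root of $R$, as one sees by moving a null direction of $Q_{s_0}$ to $(1:0)$. Every zero of the matrix $\mathcal G$ is a singular point of $\Gamma$.

In the chart $X=1$ we write $t=Y$. On the parabola $s=t^2$ we have $Q=-4\theta(t)$. Denote the point $(s,X,Y)=(\lambda^2,1,\lambda)$ by $\zeta_*$.

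**Definition 1.2.** The pair $(h,k)$ is *ordinary* unless $\ell$ has a real root $u_0$ and $\Gamma$ is singular at $(s,t)=(u_0^2,u_0)$.

If $b=0$ or $a^2/b\notin(-\infty,0]$, all pairs are ordinary. Otherwise the exceptions form one straight line. A pair for which $R$ has simple roots is always ordinary.

## 2. Integral manifolds as sets of Hermitian matrices

Multiplying $S$ on the right by $\left(\begin{smallmatrix}1&\gamma\\0&1\end{smallmatrix}\right)$ adds $\gamma G_{11}$ to $G_{12}$ and preserves $\det\mathcal G$. Exactly one $\gamma\in\mathbb C$ brings $G$ into the affine space $\mathcal P\cong\mathbb R^{10}$ of Hermitian matrices whose pencils have entries

$$\mathcal G_{11}=\Lambda:=(s+q)X+pY,\quad \mathcal G_{12}=\beta X+(s+\alpha)Y,\quad \mathcal G_{22}=(s^2+g_2s+g_0)X+(g_3s+g_1)Y .$$

From now on $G$ is normalized in this way. The *reduced level* $\hat J_{h,k}$ is $J_{h,k}$ if $\delta>0$, and $J_{h,k}/\iota$ if $\delta=0$.

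**Proposition 2.1.** *For ordinary $(h,k)$, the reduced level is homeomorphic to*

$$\{G\in\mathcal P:\ \det\mathcal G=Q,\ \ G(\lambda)\le0\}.$$

*Where $G(\lambda)\neq0$, the phase variables are locally smooth functions of $G$.*

*Proof.* Let $G$ belong to this set. If $G_{11}$ vanishes at a real multiple root $u_*$ of $\theta$, then $\det G=-4\theta$ gives $G_{12}(u_*)=0$ and $G_{11}'(u_*)G_{22}(u_*)=0$. Hence

$$G(u_*)=0\quad\text{or}\quad G_{11}=(u-u_*)^2. \tag{2.1}$$

Since $G_{11}(\lambda)\le0$, the roots of $\mathcal A=G_{11}$ are real. For a real root of $\ell$ both alternatives in (2.1) are impossible. So $\mathcal A$ is prime to $\ell\bar\ell$.

Consequently $G_{12}+\gamma\mathcal A=u\mathcal A-2\ell\mathcal B$ for a unique constant $\gamma$ and a unique $\mathcal B$ of degree at most one. Make the change with this $\gamma$, and write

$$G_{22}=u^2\mathcal A-2u(\ell\mathcal B+\bar\ell\bar{\mathcal B})-4\mathcal C .$$

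The determinant condition becomes $\mathcal A\mathcal C=\ell\bar\ell(d-\mathcal B\bar{\mathcal B})$. Therefore $d-\mathcal B\bar{\mathcal B}=D\mathcal A$ and $\mathcal C=D\ell\bar\ell$ with a real constant $D$. This recovers a unique $N$, with $A$ monic, $AD+B\bar B=d$ and $N(\lambda)\le0$.

Put $x=B'$ and $M_3=-A'(\lambda)/2$. If $D>0$, put $z=\sqrt D$ and $m=-B(\lambda)/z$. The three coefficients of $AD+B\bar B=d$ give $|\nu|=1$, $M\cdot\nu=0$ and the required value of $A(\lambda)$. If $D=0$, then $\delta=0$, $B(\lambda)=0$, $|x|=1$, and we must take $m=\pm ix\sqrt{-A(\lambda)}$. Thus the map from the compact reduced level is a continuous bijection.

Smoothness is clear for $D>0$. For $\delta=0$, let $u_\pm$ be the roots of $A$. From $M\cdot\nu=0$ we get

$$B(u_+)B(u_-)=m^2 , \tag{2.2}$$

which gives smoothness for $m\neq0$. ∎

For $G\in\mathcal P$ we have $\det\mathcal G\in s^3X^2-s^2Y^2+\mathcal V$. In the chart $X=1$, the space $\mathcal V$ is spanned by $1,s,s^2,t,st,s^2t,t^2,st^2$.

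**Lemma 2.2.** *If $\mathcal G$ has no zeros in $\mathbb C\times\mathbb{CP}^1$, the map $G\mapsto\det\mathcal G$ has rank 8 at $G$.*

*Proof.* The complexified image of the differential is the sum of $\Lambda\langle1,s,t,st\rangle$ and the spaces $\mathcal G_{ij}\langle1,t\rangle$ for $ij=12,21,22$.

Let $p\ne0$. Restriction to the line $s=-q-pt$ identifies the quotient of $\mathcal V$ by the first summand with the polynomials of degree at most 3 in $t$. The three entries restrict to polynomials of degree at most 2 with no common root, and $\mathcal G_{12}$ has degree exactly 2. Some combination of the other two is prime to $\mathcal G_{12}$. The linear multiples of these two coprime polynomials span the quotient.

Let $p=0$, and shift $s$ so that $q=0$. A functional annihilating the image is determined by its values $\mu_0,\dots,\mu_3$ on $1,t,t^2,st^2$. Applying it to $\mathcal G_{ij}$ shows that the pencil vanishes at $s=0$, $(X,Y)=(\mu_0,\mu_1)$. So $\mu_0=\mu_1=0$. Applying it to $t\mathcal G_{ij}$ gives

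$$\mu_3+\alpha\mu_2=\mu_3+\bar\alpha\mu_2=g_3\mu_3+g_1\mu_2=0 .$$

If $\mu_2\neq0$, then $G_1(\mu_3/\mu_2)=0$, which is excluded. So the functional is zero. ∎

**Proposition 2.3.** *A point of an ordinary level is critical for $J$ if and only if its pencil has a zero.*

*Proof.* If there is no zero, Lemma 2.2 and Proposition 2.1 give a smooth local section of $J$ through the point. The inequality $G(\lambda)\le0$ persists because $G(\lambda)\ne0$ and $\det G(\lambda)\ge0$ is fixed.

Let the pencil vanish at $(s_0,X_0:Y_0)$. Its determinant there, as a function on the phase space, has zero differential. By (1.3), $dK=2s_0\,dH$ unless $Y_0^2=s_0X_0^2$.

In the remaining case $G$ vanishes at $u=Y_0/X_0$, which is then a multiple root of $\theta$. On an ordinary level this forces $\delta=0$, $u=\lambda$ and $m=z=0$. The fixed set $m=z=0$ of $\iota$ is a symplectic surface to which both Hamiltonian fields are tangent. Since $\{H,K\}=0$, the fields are dependent there. ∎

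## 3. Domains of possible motion

The *domain of possible motion* $U_{h,k}$ is the image of $J_{h,k}$ in the plane $(p,q)$. Put

$$Z=\{(s,X,Y)\in\mathbb R^3:Q_s(X,Y)>0\}.$$

**Lemma 3.1.** *A matrix $G\in\mathcal P$ with given $p,q$ and $\det\mathcal G=Q$ exists if and only if $\Lambda$ has no zeros in $Z$.*

*Proof.* At the real zeros of $\Lambda$ we have $Q=-|\mathcal G_{12}|^2$. This proves necessity.

Conversely, let $p\neq0$. On the line $s=-q-pt$, the polynomial $-Q$ is a nonnegative quartic in $t$ with leading coefficient $p^2$. It can be written as $|-pt^2+(\alpha-q)t+\beta|^2$.

If $p=0$, then $P\ge0$ and $Q_{-q}\le0$. Choose $\alpha$ with $P=(s+\alpha)(s+\bar\alpha)$, and then $\beta$ with $-Q_{-q}(1,t)=|(\alpha-q)t+\beta|^2$.

In both cases $Q+\mathcal G_{12}\mathcal G_{21}-s^2X\Lambda$ lies in $\mathcal V$ and is divisible by $\Lambda$. The quotient gives $\mathcal G_{22}$. ∎

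In particular, the level is empty if some form $Q_s$ is positive definite. **In the rest of §3 and in §4, $R$ has simple roots.** Then the absence of positive definite forms is equivalent to the following condition, which we assume:

**(a)** $P(s)>0$ wherever $R(s)<0$.

The equation $\Lambda=0$ cuts out a divisor $\mathcal E(p,q)$ of degree 4 on the smooth curve $\Gamma$. The equations $\Lambda=\mathcal G_{12}=0$ define a divisor $\mathcal D$ of degree 2, which depends continuously on $G$. By the proof of Lemma 3.1, the matrices over $(p,q)$ correspond bijectively to the decompositions

$$\mathcal E(p,q)=\mathcal D+\bar{\mathcal D}. \tag{3.1}$$

For $p=0$ this uses $\alpha\ne q$, which holds because otherwise $\Gamma$ would be singular at $(-q,0:1)$. In particular, there are at most four matrices over each point.

Let $e_1<\dots<e_r$ be the real roots of $R$, and put $n=(r-1)/2\le2$. The set $R>0$ consists of $(e_r,\infty)$ and $n$ bounded intervals. Over each of these, $Z$ has two opposite components, and it has no others.

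Let $Z_\infty$ be the component containing $(s,1,0)$ for large $s$. A *signature* $\varepsilon$ chooses one component over each interval, with $Z_\infty$ chosen over the last. Let $Z_\varepsilon$ be the union of the chosen components, and put

$$U_\varepsilon=\{(p,q):\Lambda>0\text{ on }Z_\varepsilon\}.$$

These $2^n$ sets are disjoint and convex. They are closed, because $\Lambda$ changes sign near each of its zeros, so that $\Lambda\ge0$ on $Z_\varepsilon$ implies $\Lambda>0$ there.

**Lemma 3.2.** *Every $U_\varepsilon$ has interior points. They are the points of $U_\varepsilon$ at which $\mathcal E$ has no real point.*

*Proof.* Let $\mathcal K$ be the image of $Z_\varepsilon$ under $(s,X,Y)\mapsto(T,X,Y)=(sX,X,Y)$. It is a cone with at most three components. The image $\mathcal K\cup-\mathcal K$ of $Z$ is the set where the quartic form $\Phi=X^2Q_{T/X}(X,Y)$ is positive, together with the two rays of the $Y$-axis if $P$ takes negative values. The preimage in $Z$ of a point is a point or an interval. Hence $\mathcal K\cap-\mathcal K=\varnothing$.

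We use the Fenchel–Bunt theorem [4, Theorem 18]: if a subset of $\mathbb R^3$ has at most three components, each point of its convex hull is a convex combination of at most three of its points.

Suppose that $0\in\operatorname{conv}\mathcal K$. Then three vectors of $\mathcal K$ have sum zero and span a plane. Together with their opposites they give six directions in this plane, lying alternately in $\mathcal K$ and $-\mathcal K$.

- If the plane does not contain the $Y$-axis, $\Phi$ is positive on three separate arcs of a projective line. This is impossible for a quartic.
- If it contains the axis, it meets $\mathcal K\cup-\mathcal K$ in at most two sectors, lying over one value of $s$, and two rays. Each of these four pieces lies in $\mathcal K$ or in $-\mathcal K$, so six alternations are again impossible.

Hence some nonzero linear form $jT+qX+pY$ is nonnegative on $\mathcal K$. For each $t$, the point $(s,1,t)$ lies in $Z_\infty$ when $s$ is large. So either $j>0$, and $U_\varepsilon\ne\varnothing$, or $j=p=0$ and $X\ge0$ on $Z_\varepsilon$. In the latter case $(0,q)\in U_\varepsilon$ for large $q$, since $s$ is bounded below on $Z$.

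By Lemma 2.2, the matrices over $U_\varepsilon$ form a surface. Its projection has finite fibres, so the convex set $U_\varepsilon$ does not lie in a line.

A real point $\xi$ of $\Gamma$ has a representative in the closure of $Z_\varepsilon$. Then $f_\xi(p,q)=\Lambda(\xi)$ is a nonconstant affine function that is nonnegative on $U_\varepsilon$. It cannot vanish at an interior point.

Conversely, if $\mathcal E$ has no real point, the same holds for nearby $(p,q)$. Then $Q$ has constant sign on the connected set $\Lambda=0$ in $\mathbb R\times\mathbb{RP}^1$. This sign is negative for large $s$. So the point is interior. ∎

**Proposition 3.3.** *The level is nonempty if and only if*

**(b)** $e_r>\lambda^2$.

*In that case $n\ge1$, and $U_{h,k}$ is the union of exactly $n$ of the sets $U_\varepsilon$. Each of them is a compact convex disc.*

*Proof.* We have $Q(\zeta_*)=4\delta|\ell(\lambda)|^2\ge0$. Since $\Gamma$ is smooth, $\zeta_*$ lies in the closure of exactly one component $Z_*$ of $Z$. On $Z$ the pencil is definite, with the sign of $\Lambda$. Also $G(\lambda)\ne0$. Therefore $G(\lambda)\le0$ means that $\varepsilon$ chooses $-Z_*$.

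The surface $Y^2=sX^2$, $X>0$ meets $Z$ only where $|Y/X-\lambda|<\sqrt\delta$, and all such points belong to $Z_*$. If $Z_*\neq Z_\infty$, the connected set $Z_\infty$ therefore stays in the region $X>0$, $Y^2<sX^2$. It follows that $Z_*\ne-Z_\infty$.

Thus for $\lambda^2\ge e_r$ we have $Z_*=Z_\infty$, and the level is empty. Otherwise $Z_*$ lies over a bounded interval, and $2^{n-1}=n$ signatures remain. Their sets $U_\varepsilon$ are compact because the level is. ∎

## 4. The number of Liouville tori

Let (a) and (b) hold, and let $T_\varepsilon$ be the part of $\hat J_{h,k}$ over one of the $n$ discs. The level is regular by Proposition 2.3. For $\delta=0$, the reflection acts freely on it and commutes with both flows. So $T_\varepsilon$ is a union of tori. Conjugation $G\mapsto\bar G$ acts on it by $\mathcal D\mapsto\bar{\mathcal D}$.

**Proposition 4.1.** *The set $T_\varepsilon$ is a single torus, and conjugation has exactly four fixed points on it.*

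*Proof.* Let $\Gamma'$ be the quotient of $\Gamma$ by conjugation. The divisor $\mathcal E$ determines an unordered pair of points of $\Gamma'$.

Suppose there is no fixed point. Then the two points are always distinct and never both real. They can be labelled continuously over the disc $U_\varepsilon$. By Lemma 3.2, neither is real in the interior and exactly one is real on the boundary circle. By connectedness it is always the same one. Now (3.1) shows that $T_\varepsilon$ consists of four discs glued in pairs along their boundaries. This gives two spheres, a contradiction.

The projection $T_\varepsilon\to U_\varepsilon$ is open, being a pullback of the open map $\operatorname{Sym}^2\Gamma\to\operatorname{Sym}^2\Gamma'$. So each component of $T_\varepsilon$ projects onto the whole disc. The fibre over a boundary point is a single orbit of conjugation. If $T_\varepsilon$ were disconnected, conjugation would therefore exchange its two components and have no fixed point.

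At a real $G$, the purely imaginary variations of $\alpha,\beta$ lie in the kernel of the differential of Lemma 2.2, and so form the tangent plane. Conjugation acts on this plane as $-1$. Hence it preserves orientation and has isolated fixed points. By the Riemann–Hurwitz formula there are four. ∎

Now let $\delta=0$. Then $Z$ does not meet the surface $Y^2=sX^2$. Call a component of $Z$ *inner* if $Y^2<sX^2$ on it, and *outer* otherwise. A real point of $\Gamma$ has the kind of the component it bounds. The component $Z_\infty$ is inner.

For $s>0$ and $(X,Y)=(\cos\psi,\sqrt s\sin\psi)$ we have

$$Q=-2\theta_0+\tau\cos2\psi-2\sqrt s\,\theta_1\sin2\psi,\qquad sX^2-Y^2=s\cos2\psi .$$

At the maximum of $Q$ in $\psi$, the sign of $\cos2\psi$ is that of $\tau$. So all components are inner exactly when

**(c)** $s>0$ and $\tau(s)>0$ wherever $R(s)>0$.

**Proposition 4.2.** *For $\delta=0$, the preimage of $T_\varepsilon$ in $J_{h,k}$ is two tori if (c) holds, and one torus otherwise.*

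*Proof.* Let $u_\pm$ be the roots of $G_{11}$, and put $\varphi=G_{12}(u_+)G_{12}(u_-)$. The polynomials $\mathcal A,\mathcal B$ are the polynomials $A,B$ of the phase point $(m+\bar cz,\ M_3-\operatorname{Re}(cx),\ \nu)$. By (2.2),

$$\varphi=4\ell(u_+)\ell(u_-)\,(m+\bar cz)^2 .$$

The factor $\ell(u_+)\ell(u_-)$ has no zeros on the disc $U_\varepsilon$, so it has a continuous square root. The function $m+\bar cz$ is odd under $\iota$. Hence, away from the zeros of $\varphi$, our double covering is that of $\sqrt\varphi$.

At a zero of $\varphi$ we have $G_{11}(\lambda)=0$, and (2.1) gives $G_{11}=(u-\lambda)^2$. So there are finitely many zeros, and at most one of them is a fixed point of conjugation.

Join two fixed points by a path avoiding the zeros, and return along the conjugate path. Since $\varphi(\bar G)=\overline{\varphi(G)}$, the root $\sqrt\varphi$ changes sign along this loop exactly when $\varphi$ has opposite signs at the two points. Conjugation is topologically the map $-1$ of $\mathbb R^2/\mathbb Z^2$, so the loops built from any three fixed points generate $H_1(T_\varepsilon;\mathbb Z_2)$. Thus the covering is nontrivial exactly when $\varphi$ takes both signs at the fixed points.

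For $p\neq0$, let $(s_j,t_j)$ be the points of $\mathcal D$. The values $G_{12}(u_\pm)$ are those of $-p(t-t_1)(t-t_2)$ at $t=u_\pm$. Hence

$$\varphi=p^2(t_1^2-s_1)(t_2^2-s_2).$$

For $p=0$ and real $G$ we get $\varphi=(\alpha-q)^2(t_1^2-s_1)$; the second point has $X=0$ and is outer.

Call a point of $U_\varepsilon$ *mixed* if $\mathcal E$ contains real points of both kinds. Over it lies a single matrix, which is real and has $\varphi\le0$. At every other fixed point $\varphi\ge0$. This settles the case where (c) holds.

If (c) fails, it suffices to show that there are exactly two mixed points. Reverse $\varepsilon$ on the outer components, and take an interior point $o$ of the corresponding set $U_{\varepsilon'}$. Then $f_\xi(o)>0$ for inner $\xi$ and $f_\xi(o)<0$ for outer $\xi$.

A ray from $o$ through the interior of $U_\varepsilon$ enters the disc where $\mathcal E$ has only outer real points, and leaves it where $\mathcal E$ has only inner ones. Each of the two boundary arcs between these points contains a mixed point.

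At a mixed point, a positive combination of the two vanishing functions $f_\xi$ is zero at $o$. Its zero line supports $U_\varepsilon$ at that point alone. Only two supporting lines pass through $o$, so there are exactly two mixed points. ∎

We have proved the following result.

**Theorem 4.3.** *Let $R$ have simple roots, $r$ of them real. Then $(h,k)$ is a regular value of $J$. The level $J_{h,k}$ is nonempty if and only if (a) and (b) hold. In that case $r$ is 3 or 5, and the level consists of*

- *$r-1$ tori if $\delta=0$ and (c) holds;*
- *$(r-1)/2$ tori in all other cases.*

**Example 4.4.** For $b=\delta=0$ and real $a$,

$$R=(sP-4a^2\lambda^2)(P-4a^2),\qquad 2\tau=(sP-4a^2\lambda^2)+s(P-4a^2).$$

For $\lambda=0$, $a=-2$, the constants used in [1] are $h/4$ and $k/16$. The theorem gives one torus in region I of [1, Fig. 6.1a] and two in regions II–IV, in agreement with [1].

For $\lambda=4$, $a^2=1365/32$, $h=21$, $k=587$ we have $P>0$ and

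$$R=(s-13)(s-14)(s-15)(s^2-42s+3331/8).$$

The last two roots are real and exceed 16. Conditions (a)–(c) hold, so there are four tori.

## 5. The bifurcation set

Let $\Sigma$ be the set of critical values of $J$. For $\delta=0$ the polynomial $\theta$ has a double root at $\lambda$. So $\Gamma$ is singular at $\zeta_*$ exactly on the line

$$\mathcal L:\quad \kappa(h,k):=\partial_sQ(\zeta_*)=P(\lambda^2)-4\theta_0'(\lambda^2)-4\lambda\theta_1'(\lambda^2)=0 .$$

**Theorem 5.1.** *The image of $J$ is the closure of the set where $R$ has simple roots and (a), (b) hold. An ordinary point of the image belongs to $\Sigma$ if and only if $R$ has a multiple root.*

*Proof.* We begin with the second assertion. Necessity follows from Theorem 4.3. For sufficiency, let $s_0$ be a multiple root.

Suppose that $Q_{s_0}\equiv0$. Then $s_0$ is real, since $\theta$ has at most one pair of nonreal roots. The determinant is a form of signature $(1,3)$ on Hermitian matrices, so it has no isotropic plane. Hence $G_0(s_0)$ and $G_1(s_0)$ are dependent, and the whole level is critical.

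Suppose next that $\tau(s_0)=0$ and $Q_{s_0}=\rho(Y_0X-X_0Y)^2$ with $\rho\neq0$. Then $0=2\tau(s_0)=\rho(Y_0^2-s_0X_0^2)$, so the singular point lies on the parabola. On an ordinary level this means that $\delta=0$ and $(h,k)\in\mathcal L$. The critical surface $m=z=0$ is mapped into $\mathcal L$. By the minimum principle, on the whole phase space

$$H\ge\lambda^2/2+\min_{|x|=1}\operatorname{Re}(2ax+bx^2).$$

All these values of $H$ are attained on that surface. So the level contains a critical point.

It remains to consider the case where $\tau\ne0$ at all multiple roots. Replacing $P$ by $P+\eta(s-\sigma)$ changes $R$ by $2\eta(s-\sigma)\tau+O(\eta^2)$. If $\sigma$ is not a multiple root, the roots become simple for small $\eta\ne0$.

Suppose the level is regular. Then nearby reduced levels are nonempty and diffeomorphic. By Propositions 3.3 and 4.1, all nearby polynomials with simple roots have the same number $r\ge3$ of real roots. In particular, the multiple roots of $R$ are real.

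A root of odd multiplicity produces one real root. A root $s_0$ of even multiplicity produces two or none, according to the sign of $\eta(s_0-\sigma)$. There are at most two multiple roots, so these signs can be prescribed independently. Hence no root has even multiplicity, and there is a single multiple root $s_0$, of multiplicity 3 or 5. Taking $\sigma=s_0$ splits it into simple roots, of which one or three are real according to the sign of $\eta$. This is a contradiction.

The first two cases and the non-ordinary points lie on finitely many lines. The perturbation above therefore shows that the pairs with simple roots are dense. The map $J$ is proper. It is open on a dense set, since the terms of highest degree in $M$ of $H$ and $K$ are $|m|^2+2M_3^2$ and $|m|^4$. This proves the first assertion. ∎

## 6. Critical integral surfaces

Following [1], we write $S^1\dot\cup S^1$ for the figure eight and $S^1\ddot\cup S^1$ for two circles meeting in two points. The symbol $S^1*(S^1\dot\cup S^1)$ denotes the bundle over a circle whose monodromy is the central symmetry of the figure eight.

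We use two facts from [5, Ch. 3]. A nondegenerate elliptic circle is a component of its level, onto which a family of tori shrinks (atom $A$). A component whose critical set is one nondegenerate hyperbolic circle is either $(S^1\dot\cup S^1)\times S^1$, where one torus becomes two (atom $B$), or $S^1*(S^1\dot\cup S^1)$, where one torus becomes one (atom $A^*$).

**Theorem 6.1.** *Let $(h,k)$ be an ordinary point of the image of $J$. Suppose that $R$ has exactly one multiple root $s_0$, that this root is double, and that $P(s_0)\neq0$. Then the critical set of the level is a finite union of nondegenerate circles.*

*If $R''(s_0)>0$, the circles are elliptic. If $R''(s_0)<0$, they are hyperbolic, and the level and its bifurcation are given by the table. There $n$ refers to the neighbouring regular levels.*

| Case | Sides of $\Sigma$ on which (c) holds | Number of tori | $J_{h,k}$ | Atoms |
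|---|---|---|---|---|
| $\delta>0$ | – | $1\to2$ | $(S^1\dot\cup S^1)\times S^1$ | $B$ |
| $\delta=0$, off $\mathcal L$ | neither | $1\to2$ | $(S^1\dot\cup S^1)\times S^1$ | $B$ |
| $\delta=0$, off $\mathcal L$ | one | $2\to2$ | $(S^1\ddot\cup S^1)\times S^1$ | $C_2$ |
| $\delta=0$, off $\mathcal L$ | both | $2\to4$ | two copies of $(S^1\dot\cup S^1)\times S^1$ | $2B$ |
| $\delta=0$, on $\mathcal L$ | one | $n\to2n$ | $n$ copies of $(S^1\dot\cup S^1)\times S^1$ | $nB$ |
| $\delta=0$, on $\mathcal L$ | neither | $n\to n$ | $n$ copies of $S^1*(S^1\dot\cup S^1)$ | $nA^*$ |

*Proof.* In the chart $X=1$,

$$Q=R/P-P\,(t+2\theta_1/P)^2 .$$

So $\Gamma$ has a single singular point $\zeta=(s_0,t_0)$, a nondegenerate critical point of $Q$. It is a saddle if $R''(s_0)>0$. It is a maximum if $R''(s_0)<0$, because no form $Q_s$ is positive definite.

*Step 1: the critical set.* If $\Lambda(\zeta)=0$, then $\mathcal G_{12}(\zeta)=0$ and $0=dQ(\zeta)=\mathcal G_{22}(\zeta)\,d\Lambda$. So the critical points are exactly those with $\Lambda(\zeta)=0$. By the proof of Lemma 3.1, the matrices over each such $(p,q)$ form one orbit of conjugation.

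The level contains no equilibrium. Indeed, at an equilibrium (1.4) shows that, before normalization, $\operatorname{adj}(G_1)G_0$ commutes with $\tilde L$. Its traceless part is then $g(s)\tilde L$ for a polynomial $g$. This gives $R=-g^2\det\tilde L$ with $\deg g=2$, contrary to the hypothesis.

The critical set is thus a compact invariant semialgebraic curve without equilibria. Hence it is a finite union of closed trajectories.

In the reduced level, each of these trajectories covers the interior of its projection at least twice, and so is invariant under conjugation. Different trajectories therefore have disjoint projections. Hence the reduced critical circles correspond to the components of $U_{h,k}\cap\{\Lambda(\zeta)=0\}$.

*Step 2: nondegeneracy for $\zeta\neq\zeta_*$.* Let $\zeta(h,k)$ be the critical point of $Q$ near $\zeta$, let $\mu(h,k)$ be its critical value, and put $v=\Lambda(\zeta(h,k))$. Since $\zeta$ is off the parabola, $\partial\mu/\partial k=s_0-t_0^2\neq0$.

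Only finitely many lines through $\zeta$ are tangent to $\Gamma$. So each critical circle has a point where $p\ne0$ and the roots of $\mathcal G_{12}$ on the line $\Lambda=0$ are $t_1=t_0$ and a nonreal $t_2$.

Near this point, the restriction of $Q$ to the line has a nondegenerate maximum close to $t_0$. Its value is $\mu+\sigma_0v^2$, where the smooth function $\sigma_0$ has the sign of $R''(s_0)$. The same value equals $-\sigma_1y^2$, where $y=\operatorname{Im}t_1$ and $\sigma_1>0$ is smooth.

Both $\operatorname{Re}t_1$ and $t_2$ are smooth functions of $h,k,p,q$. Hence $(h,p,v,y)$ are local coordinates on the phase space, and

$$\mu\circ J=-\sigma_0v^2-\sigma_1y^2 .$$

This gives the asserted type.

*Step 3: nondegeneracy for $\zeta=\zeta_*$.* The critical circles lie on the surface $m=z=0$. Writing $m=x(iy-M_3z)/|x|^2$ gives transversal coordinates $y,z$. Let $\langle\ ,\ \rangle$ be the polarization of the determinant, and let $\mathcal G_s,\mathcal G_t$ be the derivatives of the pencil at $\zeta_*$. Then

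$$\kappa\circ J=2\langle G(\lambda),\mathcal G_s\rangle,\qquad \langle G(\lambda),2\lambda\mathcal G_s+\mathcal G_t\rangle=0 .$$

Here $G(\lambda)=-\chi\chi^*$, and to first order $\chi=y\chi_1+z\chi_2$ for a basis $\chi_1,\chi_2$ of $\mathbb C^2$. To leading order, these matrices fill half of the null cone in the hyperplane orthogonal to $2\lambda\mathcal G_s+\mathcal G_t$.

The null directions of the quadratic part of $\kappa\circ J$ therefore correspond to the null lines orthogonal to both $\mathcal G_s$ and $\mathcal G_t$. The Gram matrix of these two vectors is half the Hessian of $Q$. There are two such lines at a maximum and none at a saddle. This again gives the asserted type.

*Step 4: the first four rows.* Let $R''(s_0)<0$ and $\zeta\neq\zeta_*$. A hyperbolic circle exists by Theorem 5.1, so the levels on both sides are nonempty. The double root splits into real roots on one side only. Hence $r=3$ and $r=5$ on the two sides, and the reduced levels consist of one and two tori.

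The isolated point $\zeta$ does not affect the description of $Z$ and $Z_*$ in §3. So $U_{h,k}$ is one convex set. By Step 1 there is one reduced critical circle, and the reduced atom is $B$. This gives the first row.

For $\delta=0$, let $\omega$ be the mod 2 class of the double covering. Let $\gamma_0$ be the critical circle and $\gamma_1,\gamma_2$ the loops of the figure eight. The homology of the single torus is generated by $\gamma_0,\gamma_1+\gamma_2$, and that of the other two by $\gamma_0,\gamma_j$. If (c) holds on the side $r=5$, it holds on the side $r=3$. Proposition 4.2 leaves three possibilities.

- If (c) holds on both sides, then $\omega=0$, and we get $2B$.
- If it holds on one side, then $\omega(\gamma_0)=0$ and $\omega(\gamma_1)=\omega(\gamma_2)=1$. This covering is $C_2$.
- If it holds on neither side, then $\omega$ is nonzero on all three tori, which forces $\omega(\gamma_0)=1$. There is one critical circle, and one torus becomes two. The atom is $B$.

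*Step 5: the last two rows.* Let $R''(s_0)<0$ and $\zeta=\zeta_*$. On both sides of $\mathcal L$ the levels are nonempty, and $\Gamma$ has a small oval through $\zeta_*$. This oval bounds $Z_*$, and it is inner exactly when $\kappa>0$. The $n$ admissible signatures correspond to all choices over the other bounded intervals.

Fix one of them, $\varepsilon$, and let $\varepsilon'$ differ from it only on $Z_*$. On a nearby regular level, join interior points of $U_\varepsilon$ and $U_{\varepsilon'}$ by a segment. Where the segment leaves $U_\varepsilon$, the function $\Lambda$ vanishes at a point of the small oval.

By compactness, the limit level has a point of the same signature with $\Lambda(\zeta_*)=0$. By convexity and Step 1, there is exactly one critical circle for each signature.

The corresponding part of the level is one torus for $\kappa<0$. For $\kappa>0$ it is two tori if (c) holds, and one otherwise. The atom is accordingly $B$ or $A^*$. ∎

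**Remark 6.2.** If $\lambda\neq0$ and either $b=0$ or $a^2\bar b\notin\mathbb R$, Theorem 6.1 applies to all but finitely many points of $\Sigma$.

Indeed, all pairs are then ordinary, and $\theta_0,\theta_1$ are coprime. A multiple root with $P(s_0)=0$ requires $\theta_1(s_0)=0$ and $P=(s-s_0)^2$. This happens for at most one pair $(h,k)$.

Along an arc carrying a multiple root $s_0$ we have $dk=2s_0\,dh$. This follows from $\partial R/\partial P=2\tau$, or from the equation of $\mathcal L$ if $\tau(s_0)=0$. So two multiple roots cannot persist along an arc.

A triple root cannot persist either. For $\tau(s_0)\ne0$, differentiating $R'(s_0)=0$ would give $dh=dk=0$. On $\mathcal L$ the quantity $\lambda^2R''(\lambda^2)=2\tau'(\lambda^2)^2+\mathrm{const}$ is not constant. The exceptional set is semialgebraic and contains no arc, so it is finite.

## 7. Commentary

The family arose from the work of Kovalevskaya, Chaplygin, Goryachev and Yehia; see [2] for its history. Up to normalization, $N$ is the matrix of Kuznetsov and Tsiganov [6], from which the Lax matrix of the family is built [7]. The matrix $S$ was suggested by the boundary matrices of that construction.

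Earlier topological results concern subfamilies. The top is treated in [1] and the Kovalevskaya–Yehia gyrostat in [8], in both cases for every area constant. Orel and Ryabov [9] treated the Chaplygin case analytically, and a generalization of it with the help of a computer. Ryabov [10] treated the Goryachev case, and Nikolaenko computed Fomenko–Zieschang invariants for the Chaplygin and Goryachev cases.

The closest works are [2] and [3]. Ryabov and Nikolaenko [2] obtained the polynomial $R$, up to a change of variable, from the spectral curve of [7]. They parametrized its discriminant set and stated the description of the critical set and the bifurcation diagrams for general parameters as a separate problem. Ryabov [3] found the critical set and the bifurcation set for $\delta=0$ when the centre of mass lies on an axis of the quadratic potential, that is, when $a^2\bar b\in\mathbb R$. Proposition 2.3 and Theorem 5.1 remove both restrictions. Theorems 4.3 and 6.1 add the integral manifolds and their bifurcations.

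The reconstruction of a matrix from one entry in Lemma 3.1 goes back to Dixon; for Hermitian matrices see [11, 12]. The set of real lines missing a real curve is the avoidance locus of [13]. For smooth quartics, the number of its components and the grouping of real bitangents in fours are known [14, 15]. Lemma 3.2 and Proposition 4.1 contain the analogues needed for our nodal quartic $\Phi$.

We have not treated the noncompact case $\delta<0$, the line of non-ordinary pairs that exists when $a^2/b\le0$, or the Fomenko–Zieschang marks.
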